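\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
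\newcommand{\opA}{\mathrm{A}}
\newcommand{\opB}{\mathrm{B}}
\newcommand{\opD}{\mathrm{D}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\newcommand{\bbe}{{\boldsymbol{\beta}}}
\newcommand{\bet}{{\boldsymbol{\eta}}}

\begin{document}
\title[The Farahat--Higman algebra of $\GL(n,\F)$]{The structure of the Farahat--Higman algebra\\ of the finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebra that interpolates the centers of the group algebras $\C\GL(n,\F)$. It is isomorphic to the Hall algebra with one variable $X=q^n$ adjoined, by an explicit map under which central characters become evaluations of symmetric functions. For every $q$, it is freely generated by the classes with a single non-trivial Jordan block; this proves a conjecture of Wan and Wang. We also obtain the optimal bound on the degrees of the structure coefficients in $q^n$, and we describe their dependence on $q$.
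\end{abstract}

\maketitle
\hrule
\setcounter{tocdepth}{2}
\tableofcontents
\hrule
\bigskip

\section{Introduction}
Throughout, $q$ is a prime power and $G_n=\GL(n,\F)$, with $G_0$ the trivial group. Matrices act on column vectors. We denote by $\Hs_n$ the space of complex class functions on $G_n$, and we identify it with the center $Z(\C G_n)$ by $f\mapsto\sum_g f(g)\,g$. Such a function can be evaluated on an automorphism of any space of dimension $n$, and it is extended by $0$ to singular matrices. We set $\Hs=\bigoplus_{n\geq 0}\Hs_n$.

\subsection{Polypartitions and generic products of conjugacy classes}
A \emph{polypartition} $\bmu$ is a family of partitions $\mu(P)$, almost all empty, indexed by the monic irreducible polynomials $P\neq t$ of $\F[t]$. Its size is $|\bmu|=\sum_P(\deg P)\,|\mu(P)|$. It labels the conjugacy class in $G_{|\bmu|}$ of the direct sum of the companion matrices $J(P^{\mu_i(P)})$, and we write $C_\bmu\in\Hs_{|\bmu|}$ for the indicator function of this class.

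For $g\in G_n$, let $\bar g$ be the restriction of $g$ to $\im(g-1)$. Passing from $g$ to $\bar g$ shortens each unipotent Jordan block by one and leaves the other blocks unchanged. The type of $\bar g$ is therefore the \emph{modified type} of $g$ in the sense of \cite{WW19}, and its size is the rank of $g-1$. Let $K_{\bmu,n}$ be the sum of the elements of $G_n$ with modified type $\bmu$. It is a class sum if $n\geq|\bmu|+\ell(\mu(t-1))$, and it is $0$ otherwise.

\begin{problem}\label{problem}
Describe the products $K_{\bla,n}K_{\bmu,n}$ for all $n$ at once. How do their coefficients depend on $n$ and on $q$, and which algebra do these coefficients define?
\end{problem}

For the symmetric groups the answer is complete. The coefficients are polynomials in $n$ \cite{FH59,IK99}. They define a polynomial algebra, which is generated over $\Q[n]$ by the classes of cycles and which can be identified with the symmetric functions. Central characters are then obtained by evaluating symmetric functions on Young diagrams; see \cite{KO94,CGS04} and the account in \cite{Ryb21}.

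\subsection{Earlier work on general linear groups}
The main theorem of M\'eliot \cite[Theorem 3.7]{Mel14} states that there are polynomials $p_{\bla\bmu}^{\bnu}\in\Q[X]$ such that
\begin{equation}\label{FH}
K_{\bla,n}\,K_{\bmu,n}=\sum_{\bnu}p_{\bla\bmu}^{\bnu}(q^n)\,K_{\bnu,n}.
\end{equation}
(His labels are obtained from ours by adding $1$ to each part of $\mu(t-1)$.) The proof was questioned in \cite[Remark 3.6]{WW19}. Kannan and Ryba \cite{KR21} then gave another proof, which extends to the other classical groups and provides an integrality property and a bound on the degrees. We call \emph{Farahat--Higman algebra} the $\Q[X]$-algebra $\Fs$ with structure coefficients $p_{\bla\bmu}^{\bnu}$.

Wan and Wang \cite{WW19} proved that the coefficients with $|\bnu|=|\bla|+|\bmu|$ do not depend on $n$. These integers define a graded ring $\Gs$, the \emph{stable center}; see \cite{WZ25} for a recent extension to affine groups. In \cite[Section 5]{WW19}, they conjectured that $\Q\otimes\Gs$ is the polynomial algebra on the \emph{single cycles} $\{P:(r)\}$, $r\geq 1$. They also asked in which sense the coefficients are polynomials in $q$. To our knowledge, neither $\Fs$ nor $\Gs$ has been identified so far.

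\subsection{Main theorem and outline of the paper}
The \emph{Hall product} of $f\in\Hs_k$ and $f'\in\Hs_l$ is
$$(f\circ f')(g)=\sum_{V}f(g_{|V})\,f'(g_{|\F^{k+l}/V}),$$
where $V$ runs over the $g$-stable subspaces of dimension $k$. Let $\Upsilon_k$ be the sum of the unipotent elements of $G_k$, and let $\Upsilon:\Hs\to\Hs$ act on each $\Hs_k=Z(\C G_k)$ as multiplication by $\Upsilon_k$. Our answer to Problem \ref{problem} is the following.

\begin{theorem}\label{main}
Let $q$ be any prime power.
\begin{enumerate}
\item One has $\deg p_{\bla\bmu}^{\bnu}\leq|\bla|+|\bmu|-|\bnu|$. For any three sizes satisfying the triangle inequalities, some triple of these sizes attains the bound.
\item The algebra $\Fs$ is isomorphic to $\Q[X]\otimes\Gs$. Over $\Z[1/q]$, the operator $\Upsilon$ is an isomorphism from the Hall algebra onto $\Gs$. Through these isomorphisms, the central characters of all the groups $G_n$ are given by the explicit formula of Theorem \ref{eigen}.
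\item The single cycles freely generate $\Fs$ over $\Q[X]$, and they freely generate $\Q\otimes\Gs$ over $\Q$. Thus the conjecture of Wan and Wang holds.
\item The polynomial $p_{\bla\bmu}^{\bnu}$ is the specialization at $\mathbf q=q$ of an element of $\Q(\mathbf q)[X]$ that depends only on the pattern of the triple (Definition \ref{patterndef}). This element lies in $\Z[\mathbf q]$ if $|\bnu|=|\bla|+|\bmu|$.
\end{enumerate}
\end{theorem}

The proofs do not use the results of \cite{Mel14,WW19,KR21}; in particular, \eqref{FH} is recovered on the way. They are arranged as follows.
\begin{itemize}
\item In Section \ref{secproduct}, we sum over all factorizations $g-1=ab$, with no condition on the ranks of $a$ and $b$. The resulting central elements multiply independently of $n$. This gives (1) and the first isomorphism of (2).
\item In Section \ref{sechall}, we compute the eigenvalues of these elements, which gives the rest of (2).
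\item In Section \ref{seccycles}, we reduce (3) to the invertibility of a perturbation of the Fourier transform of $\mathbb F_{q^k}^\times$, and we prove that the perturbation is small enough for all $q$ and $k$.
\item In Section \ref{secq}, we prove (4) and compute examples. They show that $q$ has to be inverted in (2) when $q>2$, and that the coefficients of $\Gs$ are not always positive in $q-1$.
\end{itemize}

\subsection{List of notations}
Our conventions for symmetric functions are those of \cite{Mac95}. The following symbols are used in several sections.
\begin{center}
\begin{tabular}{cp{11cm}}
$\delta_n$ & indicator function of the identity of $G_n$\\
$\circ,\ *,\ \star$ & products of the Hall algebra, of $\Gs$ and of $\Fs$\\
$K_n,\ \Phi_n,\ \Psi_n$ & linear maps from $\Hs$ to $Z(\C G_n)$\\
$\bla,\bmu,\bnu$ & labels of conjugacy classes\\
$\bal,\bbe,\bet$ & labels of irreducible characters\\
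$\T_j,\ \tau_j$ & the group $\mathbb F_{q^j}^\times$ and its order $q^j-1$\\
$\Nm_{j/i}$ & norm from $\T_j$ to $\T_i$, for $i\mid j$\\
$c(\alpha)$ & sum of the contents $j-i$ of the boxes $(i,j)$ of a partition $\alpha$
\end{tabular}
\end{center}

\section{Factorizations of $g-1$ and the generic product}\label{secproduct}
This section uses only linear algebra. Let $K_n:\Hs\to Z(\C G_n)$ be the linear map $C_\bmu\mapsto K_{\bmu,n}$, extended to $\Hs[X]$ by $X\mapsto q^n$. It is surjective. Since the $K_{\bmu,n}$ with $|\bmu|\leq n/2$ are linearly independent, an element of $\Hs[X]$ that is killed by every $K_n$ is zero.

\subsection{A product that does not depend on $n$}
\begin{definition}
For $f\in\Hs_k$, set
$$\Phi_n(f)=\frac1{|G_k|}\sum_{a,b}f(1+ba)\,(1+ab)\ \in Z(\C G_n),$$
where $a:\F^k\to\F^n$ and $b:\F^n\to\F^k$ run over all linear maps. For $f\in\Hs_k$ and $f'\in\Hs_l$, define $f*f'\in\Hs_{k+l}$ by
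$$(f*f')(g)=\sum_{\F^{k+l}=V_1\oplus V_2}f(g_{11})\,f'(g_{22}-g_{21}g_{11}^{-1}g_{12}),$$
where the $g_{ij}$ are the blocks of $g$, and the sum runs over the decompositions with $\dim V_1=k$ and $g_{11}$ invertible.
\end{definition}

The first definition makes sense because $\det(1+ab)=\det(1+ba)$. The pair $(1+ab,1+ba)$ is Van den Bergh's multiplicative moment map \cite{VdB08}, and the next proposition is a counting version of the fusion of two such spaces.

\begin{proposition}\label{mult}
For every $n\geq0$, one has $\Phi_n(f*f')=\Phi_n(f)\,\Phi_n(f')$.
\end{proposition}
\begin{proof}
The group $G_{k+l}$ acts on the pairs $(a,b)$, preserving $ab$ and conjugating $ba$. It permutes transitively the $|G_{k+l}|/(|G_k||G_l|)$ decompositions. Hence, in $\Phi_n(f*f')$, we may keep only the standard decomposition and replace $1/|G_{k+l}|$ by $1/(|G_k||G_l|)$.

Write $a=(a_1\ a_2)$ and $b=\binom{b_1}{b_2}$. The upper left block of $1+ba$ is $1+b_1a_1$. If it is invertible, then $g_1=1+a_1b_1$ has inverse $1-a_1(1+b_1a_1)^{-1}b_1$. With $a_2'=g_1^{-1}a_2$, we obtain
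$$1+b_2a_2-b_2a_1(1+b_1a_1)^{-1}b_1a_2=1+b_2a_2',\qquad 1+ab=(1+a_1b_1)(1+a_2'b_2).$$
The change of variable $a_2\mapsto a_2'$ splits the sum into $\Phi_n(f)\,\Phi_n(f')$.
\end{proof}

\subsection{Expansion in class sums}
For $f\in\Hs_k$, $k=i+j$ and $h\in G_j$, put
$$(D_if)(h)=\frac1{|G_i|\,q^{ij}}\sum_{y}f\begin{pmatrix}h&y\\0&I_i\end{pmatrix},\qquad (S_if)(h)=\frac{f(h\oplus I_i)}{|G_i|},$$
where $y$ runs over the $j\times i$ matrices. These are class functions on $G_j$. As every matrix is conjugate to its transpose, $D_i$ is unchanged if the free block is put below the diagonal. We define $\C[X]$-linear operators on $\Hs[X]$ by setting, for $f\in\Hs_k$,
$$\opD f=\sum_{i\leq k}q^{-i(k-i)}X^i\,D_if,\qquad \opB f=\sum_{s+u\leq k}(-1)^sq^{\binom s2-u(k-u)}X^u\,D_uS_sf,\qquad \opA=\opB\opD.$$
Finally, let $\Psi_n(f)=f\circ\delta_{n-k}$, which is understood as $0$ if $k>n$. In other words,
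$$\Psi_n(f)(g)=\sum_{\substack{V\supset\im(g-1)\\ \dim V=k}}f(g_{|V}).$$
This is the part of $\Phi_n(f)$ in which $a$ is injective. It plays the role of the classes of partial permutations of \cite{IK99} and of partial isomorphisms of \cite{Mel14}.

\begin{proposition}\label{expansion}
With $X=q^n$, one has $\Phi_n=\Psi_n\opD$ and $\Psi_n=K_n\opB$. Hence $\Phi_n=K_n\opA$.
\end{proposition}
\begin{proof}
Let $f\in\Hs_k$. We sort the terms of $\Phi_n(f)$ according to $\ker a$. There are $|G_k|/(|G_i||G_j|q^{ij})$ kernels of dimension $i=k-j$, and they all give the same contribution. If $a=(a_1\ 0)$ with $a_1$ injective, then
$$1+ab=1+a_1b_1,\qquad 1+ba=\begin{pmatrix}1+b_1a_1&0\\ b_2a_1&I_i\end{pmatrix}.$$
As $b_2$ varies, $b_2a_1$ runs $q^{i(n-j)}$ times over the $i\times j$ matrices. Therefore
\begin{equation}\label{phipsi}
\Phi_n(f)=\sum_{i+j=k}q^{i(n-j)}\,\Psi_n(D_if),
\end{equation}
which is the first identity.

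For the second one, fix $g\in G_n$, and set $R=\im(g-1)$, $j=\dim R$ and $i=k-j$. If $j>k$, both sides vanish at $g$. Otherwise, for any linear map $v:\F^i\to\F^n$, consider the automorphism
$$g_v=\begin{pmatrix}\bar g&(g-1)v\\0&I_i\end{pmatrix}$$
of $R\oplus\F^i$. Each $V\supset R$ of dimension $k$ equals $R\oplus\im v$ for $|G_i|q^{ij}$ maps $v$, and then $g_{|V}$ is conjugate to $g_v$. The maps that occur are those with $v^{-1}(R)=0$. M\"obius inversion on the lattice of subspaces gives
$$\Psi_n(f)(g)=\frac1{|G_i|q^{ij}}\sum_{W\subset\F^i}(-1)^{s}q^{\binom s2}\sum_{v\,:\,v(W)\subset R}f(g_v),\qquad s=\dim W.$$
Fix $W$ and a complement, of dimension $u=i-s$, and let $v'$ be the restriction of $v$ to this complement. The vectors $(-v(w),w)$ with $w\in W$ are fixed by $g_v$, so $g_v$ is conjugate to $g_{v'}\oplus I_s$. There are $q^{js}$ choices for $v_{|W}$, and $(g-1)v'$ runs $q^{(n-j)u}$ times over the linear maps $\F^u\to R$. The inner sum is thus
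$$q^{ij+(n-j)u}\,|G_s||G_u|\,(D_uS_sf)(\bar g).$$
There are $|G_i|/(|G_s||G_u|q^{su})$ subspaces $W$ of dimension $s$, and $j+s=k-u$. We conclude that
$$\Psi_n(f)(g)=\sum_{s+u=i}(-1)^sq^{\binom s2+u(n-k+u)}(D_uS_sf)(\bar g)=K_n(\opB f)(g).\qedhere$$
\end{proof}

\subsection{The optimal bound on the degrees}
Give the weight $j+|\bnu|$ to $X^jC_\bnu$. By construction, $\opA C_\bmu-C_\bmu$ is a rational combination of terms $X^jC_\bnu$ with $|\bnu|<|\bmu|$ and of weight at most $|\bmu|$. So $\opA$ is invertible, and $\opA^{-1}$ has the same property. We extend $*$ to $\Hs[X]$ by $\C[X]$-bilinearity, and we set
\begin{equation}\label{star}
f\star f'=\opA\left(\opA^{-1}f*\opA^{-1}f'\right).
\end{equation}

\begin{theorem}\label{degree}
Write $C_\bla\star C_\bmu=\sum_\bnu p_{\bla\bmu}^\bnu(X)\,C_\bnu$. Then \eqref{FH} holds for every $n\geq0$, and it characterizes these polynomials. If $k,l,m$ are the sizes of $\bla,\bmu,\bnu$, then
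$$\deg p_{\bla\bmu}^\bnu\leq k+l-m,$$
and for $m=k+l$ the coefficient $p_{\bla\bmu}^\bnu$ is that of $C_\bnu$ in $C_\bla*C_\bmu$. Whenever $|k-l|\leq m\leq k+l$, the bound is attained by some triple of sizes $k,l,m$.
\end{theorem}
\begin{proof}
Propositions \ref{mult} and \ref{expansion} give $K_n(f\star f')=K_n(f)K_n(f')$, which is \eqref{FH}. Uniqueness follows from the remark at the start of the section. The product $*$ is homogeneous, and $\opA^{\pm1}$ is unitriangular and does not increase weights. This proves the bound and the case $m=k+l$.

For the last claim, attach to a pair $(g,h)$ the ranks $(k,l,m)$ of $g-1$, $h-1$ and $gh-1$, and the subspaces
$$R=\im(g-1)+\im(h-1),\qquad N=\ker(g-1)\cap\ker(h-1).$$
Let $u$ be a transvection and let $E_{ij}$ denote the matrix units. The pairs $(u,1)$, $(1,u)$, $(u,u^{-1})$ and $(1+E_{12},1+E_{13})$ have ranks $(1,0,1)$, $(0,1,1)$, $(1,1,0)$ and $(1,1,1)$. Each of them satisfies $\dim R+\operatorname{codim}N=k+l+m$. Any triple satisfying the triangle inequalities is a sum of copies of these four, the last one being used once if $k+l+m$ is odd. Taking direct sums, we get a pair with the prescribed ranks that satisfies the same equality.

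Embed this pair in $G_n$ and let $n$ grow. The orbit of $(R,N)$ consists of all pairs of subspaces with the same dimensions and the same dimension of intersection. It has at least $\varepsilon\,q^{n(\dim R+\operatorname{codim}N)}$ elements, with $\varepsilon>0$ independent of $n$. So the pair $(g,h)$ has at least $\varepsilon\,q^{n(k+l+m)}$ simultaneous conjugates, whereas $gh$ has at most $q^{2mn}$ conjugates. For the modified types of $g$, $h$ and $gh$, this gives $p_{\bla\bmu}^\bnu(q^n)\geq\varepsilon\,q^{n(k+l-m)}$.
\end{proof}

It follows that $\star$ and $*$ are associative and commutative. The algebra $\Fs$ is the $\Q[X]$-span of the $C_\bmu$ with the product $\star$, and $\Gs$ is their $\Z$-span with the product $*$. Formula \eqref{star} says that $\opA$ is an isomorphism $\Q[X]\otimes\Gs\to\Fs$.

\section{Central characters and the Hall algebra}\label{sechall}
We now compute the eigenvalues of the elements $\Phi_n(f)$, and we deduce from them a comparison between the products $*$ and $\circ$.

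\subsection{Green's theory and the sum of the unipotent elements}
The \emph{degree} of an element or of a character of $\T_j$ is the size of its orbit under the Frobenius map. A character of degree $d$ can be written uniquely as $\varphi\circ\Nm_{j/d}$, where $\varphi$ is a character of $\T_d$ of degree $d$. Let $\Theta$ be the set of Frobenius orbits of these characters $\varphi$, for all $d\geq1$. We use the same letter for an orbit and for a representative, and we write $d(\varphi)=d$ and $q_\varphi=q^{d}$.

For $Q>1$, let $\rho_Q=(Q^{-1},Q^{-2},\ldots)$. By \cite[I.3, Example 2]{Mac95},
\begin{equation}\label{hook}
s_{\alpha'}(\rho_Q)=\frac{Q^{\sum_i(i-1)\alpha_i}}{\prod_{\square\in\alpha}(Q^{h(\square)}-1)},\qquad s_\alpha(\rho_Q)=Q^{c(\alpha)}s_{\alpha'}(\rho_Q),
\end{equation}
where $h(\square)$ is the hook length. For families of partitions $\bal,\bet$ indexed by $\Theta$, we set $|\bal|=\sum_\varphi d(\varphi)|\alpha(\varphi)|$, and we abbreviate $\prod_\varphi s_{\alpha(\varphi)/\eta(\varphi)}(\rho_{q_\varphi})$ as $s_{\bal/\bet}(\rho)$.

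We shall use Green's description of the characters \cite{Gre55} in the following form. It is found in \cite[IV.3--IV.6 and III.7, Example 2]{Mac95}, except that we transpose the labels, so that the trivial character has one row.
\begin{itemize}
\item[(G1)] The algebra $(\Hs,\circ)$ is the tensor product of copies of the algebra of symmetric functions, one for each $\varphi\in\Theta$. The irreducible characters of $G_n$ are the products $\chi^\bal=\prod_\varphi s_{\alpha(\varphi)}(\varphi)$ with $|\bal|=n$.
\item[(G2)] One has $\chi^\bal(1)/|G_n|=q^{-\binom n2}s_{\bal'}(\rho)$.
\item[(G3)] If $d=d(\varphi)$, the power sums are
$$p_r(\varphi)=(-1)^{r(d-1)}\sum_{x\in\T_{rd}}\varphi(\Nm_{rd/d}\,x)\ \varpi_{rd/\deg x}(P_x).$$
Here $P_x$ is the minimal polynomial of $x$. The function $\varpi_s(P)$ takes the value $\prod_{i=1}^{\ell(\kappa)-1}(1-q^{i\deg P})$ on the class $\{P:\kappa\}$ with $|\kappa|=s$, and it vanishes on the other classes.
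\end{itemize}
Let $\langle\cdot,\cdot\rangle$ be the usual scalar product of class functions. By (G2),
\begin{equation}\label{skew}
q^{\binom i2}\delta_i=\sum_{|\bal|=i}s_{\bal'}(\rho)\,\chi^\bal,\qquad\text{hence}\qquad\langle\chi^\bet\circ\delta_i,\chi^\bal\rangle=q^{-\binom i2}s_{\bal'/\bet'}(\rho)
\end{equation}
for $|\bal|=|\bet|+i$. In $\C G_n$, a central element $Z$ multiplies $\chi^\bal$ by the scalar
$$\omega^\bal(Z)=\langle Z,\chi^\bal\rangle/\langle\delta_n,\chi^\bal\rangle.$$
The $\omega^\bal$ are the central characters, and they separate the elements of $Z(\C G_n)$. Put $\epsilon(\bbe)=\prod_\varphi(-1)^{(d(\varphi)-1)|\beta(\varphi)|}$. The next two lemmas are known; we include short proofs in our normalization.

\begin{lemma}\label{unipotent}
If $|\bbe|=k$, then $\Upsilon\chi^\bbe=\epsilon(\bbe)\,q^{\binom k2}\prod_\varphi q_\varphi^{c(\beta(\varphi))}\,\chi^\bbe$.
\end{lemma}
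\begin{proof}
For $k>0$, one has $\sum_{i+j=k}(-1)^iq^{\binom i2}\delta_i\circ\Upsilon_j=0$. Indeed, this function vanishes outside the unipotent elements, and at a unipotent $g$ it is the sum of the M\"obius function over the subspaces of $\ker(g-1)\neq0$. So, by \eqref{skew}, the series $\sum_j\Upsilon_j$ is the inverse of
$$\prod_\varphi\sum_\beta(-1)^{d(\varphi)|\beta|}s_{\beta'}(\rho_{q_\varphi})\,s_\beta(\varphi).$$
The two Cauchy identities give $\sum_j\Upsilon_j=\sum_\bbe\epsilon(\bbe)s_\bbe(\rho)\chi^\bbe$. It remains to divide by (G2) and to use \eqref{hook}.
\end{proof}

\subsection{The eigenvalues of the generic elements}
The following identity is a case of the cyclic symmetry of the topological vertex \cite{ORV06}.

\begin{lemma}\label{hopf}
For a prime power $Q$ and two partitions $\alpha,\beta$,
$$\sum_\eta Q^{-|\eta|}\,s_{\alpha'/\eta'}(\rho_Q)\,s_{\beta'/\eta'}(\rho_Q)=Q^{-c(\beta)}\,s_{\alpha'}(\rho_Q)\,s_\beta(Q^{\alpha_1-1},Q^{\alpha_2-2},\ldots).$$
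\end{lemma}
\begin{proof}
Let $[a]!=\prod_{i=1}^a(Q^i-1)$, so that $e_a(\rho_Q)=1/[a]!$. Counting the $l\times m$ matrices over $\mathbb F_Q$ according to their rank $y$ gives
$$\frac{Q^{lm}}{[l]!\,[m]!}=\sum_{y\geq0}\frac{Q^{\binom y2}}{[y]!}\,e_{l-y}(\rho_Q)\,e_{m-y}(\rho_Q).$$
Take $N$ large, and for $i\leq N$ put $l_i=\alpha_i+N-i$, $m_i=\beta_i+N-i$ and $y_i=\eta_i+N-i$. By the Cauchy--Binet and Jacobi--Trudi formulas,
$$\frac{\det(Q^{l_im_j})}{\prod_i[l_i]!\,[m_i]!}=\sum_\eta\Big(\prod_i\frac{Q^{\binom{y_i}2}}{[y_i]!}\Big)s_{\alpha'/\eta'}(\rho_Q)\,s_{\beta'/\eta'}(\rho_Q).$$
Divide this by the same identity for $\alpha=\beta=\emptyset$. By the bialternant formula, the quotient of the two determinants is $s_\beta(Q^{l_1},\ldots,Q^{l_N})\,s_\alpha(Q^{N-1},\ldots,1)$. As $N\to\infty$,
$$\prod_i\frac{[l_i]!}{[N-i]!}=\prod_{(i,j)\in\alpha}(Q^{N+j-i}-1)\sim Q^{N|\alpha|+c(\alpha)},$$
and similarly for $\beta$. The weight of $\eta$ becomes $\prod_{(i,j)\in\eta}Q^{N+j-i-1}/(Q^{N+j-i}-1)$, which tends to $Q^{-|\eta|}$. The limit of the identity, combined with \eqref{hook}, is the claim.
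\end{proof}

\begin{theorem}\label{eigen}
For all families $\bal$ and $\bbe$, of sizes $n$ and $k$,
$$\omega^\bal\big(\Phi_n(\Upsilon\chi^\bbe)\big)=\epsilon(\bbe)\,q^{nk}\prod_{\varphi\in\Theta}s_{\beta(\varphi)}\big(q_\varphi^{\alpha_1(\varphi)-1},q_\varphi^{\alpha_2(\varphi)-2},\ldots\big).$$
\end{theorem}
\begin{proof}
By Frobenius reciprocity, $D_i$ is the adjoint of $f\mapsto f\circ\delta_i$. So, for $|\bet|=j=k-i$, Equation \eqref{skew} gives
$$\langle D_i\chi^\bbe,\chi^\bet\rangle=q^{-\binom i2}s_{\bbe'/\bet'}(\rho),\qquad\omega^\bal(\Psi_n\chi^\bet)=q^{nj-\binom{j+1}2}\,\frac{s_{\bal'/\bet'}(\rho)}{s_{\bal'}(\rho)}.$$
Both sides of the second formula vanish if $j>n$. We substitute in \eqref{phipsi}. Since $i(n-j)-\binom i2+nj-\binom{j+1}2=nk-\binom k2-j$, we obtain
$$\omega^\bal(\Phi_n\chi^\bbe)=\frac{q^{nk-\binom k2}}{s_{\bal'}(\rho)}\sum_\bet q^{-|\bet|}\,s_{\bal'/\bet'}(\rho)\,s_{\bbe'/\bet'}(\rho).$$
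The sum is a product over $\varphi$ of the sums of Lemma \ref{hopf}. The factors $q^{-\binom k2}$ and $q_\varphi^{-c(\beta(\varphi))}$ are then cancelled by Lemma \ref{unipotent}.
\end{proof}

\subsection{The isomorphism with the Hall algebra}
\begin{theorem}\label{iso}
For all $f,f'\in\Hs$, one has $\Upsilon(f\circ f')=\Upsilon f*\Upsilon f'$. Consequently, $\opA\Upsilon$ is an isomorphism of algebras from $(\Hs[X],\circ)$ onto $(\Hs[X],\star)$, and it is defined over $\Q$.
\end{theorem}
\begin{proof}
By Theorem \ref{eigen} and (G1), each map $\omega^\bal\Phi_n\Upsilon$ is a specialization of symmetric functions, so it is multiplicative for $\circ$. Hence $\Phi_n\Upsilon$ is multiplicative for $\circ$. By Proposition \ref{mult}, the element $\Upsilon(f\circ f')-\Upsilon f*\Upsilon f'$ is killed by every $\Phi_n=K_n\opA$, so it vanishes. Finally, $\Upsilon$ is invertible by Lemma \ref{unipotent}.
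\end{proof}

\begin{remark}
A relation between the unipotent elements and the product of two opposite unipotent radicals goes back to Kawanaka \cite{Kaw75}; see also \cite{Tri21}, where it is linked to the full twist. Theorem \ref{iso} is an identity of this kind, since $*$ is built from the block $LU$ decomposition.
\end{remark}

\begin{corollary}\label{integral}
Over $\Z[1/q]$, the map $\Upsilon$ is an isomorphism from the Hall algebra onto $\Gs$, and $\Z[1/q]\otimes\Gs$ is the polynomial ring on the elements $\Upsilon C_{\{P:1^r\}}$. Let
$$\mathscr R=\{p\in\Q[X]\ :\ p(q^n)\in\Z[1/q]\text{ for all }n\geq0\}.$$
Then $\bigoplus_\bmu\mathscr R\,C_\bmu$ is a subring of $\Fs$, and it is the polynomial ring over $\mathscr R$ on the same elements.
\end{corollary}
\begin{proof}
In the basis $(C_\bmu)$, the operator $\Upsilon$ has an integer matrix in each degree, and its determinant is a power of $q$ up to sign. The integral Hall algebra is the polynomial ring on the $C_{\{P:1^r\}}$, by \cite[II, (2.3)]{Mac95} and the primary decomposition. This proves the first sentence.

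Next, $p_{\bla\bmu}^\bnu(q^n)$ is an integer for large $n$, and $q^n$ is periodic modulo any integer prime to $q$. So $p_{\bla\bmu}^\bnu\in\mathscr R$, as already shown in \cite{KR21}. A $\star$-monomial in the generators differs from the corresponding $*$-monomial by terms of smaller size. Therefore the $\star$-monomials form a basis over $\mathscr R$.
\end{proof}

\section{Generation by single cycles}\label{seccycles}
The goal of this section is the following result.

\begin{theorem}\label{cycles}
The elements $C_{\{P:(r)\}}$, where $r\geq1$ and $P\neq t$ is monic irreducible, freely generate $\Q\otimes\Gs$ over $\Q$ and $\Fs$ over $\Q[X]$. In particular, $Z(\Q G_n)$ is generated by the class sums of the matrices $J(P^r)\oplus I_{n-r\deg P}$.
\end{theorem}

By Theorem \ref{iso}, $(\Hs,*)$ is a graded polynomial algebra. A homogeneous family generates it freely if and only if, in each degree $k\geq 1$, it is a basis modulo $\mathscr D_k=\sum_{0<j<k}\Hs_j*\Hs_{k-j}$. We fix $k$ and check this condition for the single cycles.

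\subsection{Reduction to a perturbed Fourier transform}
The products of power sums form an orthogonal basis of $\Hs$, and $\Upsilon$ is self-adjoint by Lemma \ref{unipotent}. Therefore, the orthogonal complement of $\mathscr D_k$ in $\Hs_k$ has for basis the functions $\Upsilon^{-1}p_r(\varphi)$ with $r\,d(\varphi)=k$. They are indexed by the Frobenius orbits of the characters $\theta=\varphi\circ\Nm_{k/d}$ of $\T_k$. The single cycles of size $k$ are the classes of the matrices $J(P_x^{k/\deg x})$, and they are indexed by the Frobenius orbits of the elements $x\in\T_k$. The two sets have the same cardinality. We have to show that the square matrix of the values of these functions on these classes is invertible.

Let $\theta=\varphi\circ\Nm_{k/d}$ have degree $d$, and let $x\in\T_k$ have degree $e$. We attach to this pair
$$\gamma=\gcd(d,e),\quad L=\operatorname{lcm}(d,e),\quad m=\frac kL,\quad y=q^{kL/d},\quad w_i=\varphi\big(\Nm_{L/d}(x^{q^i})\big).$$
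The sequence $(w_i)$ has periods $d$ and $e$, hence period $\gamma$, and $w_i^m=\theta(x^{q^i})$. Set
\begin{equation}\label{defM}
M(\theta,x)=\frac{m}{\gamma\,(1-y^m)}\ [u^m]\prod_{i=0}^{\gamma-1}\frac{1-yw_iu}{1-w_iu},
\end{equation}
where $[u^m]$ denotes the coefficient of $u^m$.

\begin{lemma}\label{values}
Let $r=k/d$. Up to a non-zero factor depending only on $\theta$, the value of $\Upsilon^{-1}p_r(\varphi)$ at $J(P_x^{k/e})$ is $e\,M(\theta,x)$.
\end{lemma}
\begin{proof}
One has $p_r=\sum_{j=0}^{r-1}(-1)^js_{(r-j,1^j)}$ and $c(r-j,1^j)=\binom r2-rj$. Put $z=q_\varphi^r=q^k$. By Lemma \ref{unipotent} and Pieri's rule, $\Upsilon^{-1}p_r(\varphi)$ is a non-zero multiple of the following symmetric function, taken in the copy of index $\varphi$:
$$(1-z)\sum_{j=0}^{r-1}(-z)^js_{(r-j,1^j)}=\sum_{j=0}^r(-z)^jh_{r-j}e_j=[u^r]\exp\Big(\sum_{j\geq1}\frac{1-z^j}j\,p_j\,u^j\Big).$$
The stable subspaces of $J(P_x^s)$ form a chain, with cyclic restrictions and quotients. So the map that sends $f\in\Hs_j$ to $f(J(P_x^{j/e}))$ if $e\mid j$, and to $0$ otherwise, is a morphism $(\Hs,\circ)\to\C$. By (G3), it kills $p_j(\varphi)$ unless $jd=aL$ for an integer $a$. In that case $j=ae/\gamma$, $z^j=y^a$, and $\Nm_{jd/d}(x)=\Nm_{L/d}(x)^a$, so that
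$$\frac{1-z^j}j\,p_j(\varphi)\ \longmapsto\ (-1)^{j(d-1)}\,\frac{1-y^a}a\sum_{i=0}^{\gamma-1}w_i^a.$$
The value of the symmetric function above is thus $(-1)^{r(d-1)}$ times the coefficient of $u^m$ in \eqref{defM}. To conclude, note that $m/\gamma=r/e$ and $y^m=z^r$.
\end{proof}

A Frobenius orbit in $\T_k$ has $e$ elements. So it suffices to prove that a Frobenius-invariant function $\xi:\T_k\to\C$ vanishes if
\begin{equation}\label{kernel}
\sum_{x\in\T_k}M(\theta,x)\,\xi(x)=0\qquad\text{for all }\theta.
\end{equation}
We compare $M$ with the averaged Fourier kernel
$$F_k(\theta,x)=\frac1k\sum_{i=0}^{k-1}\theta(x^{q^i})=\frac1\gamma\sum_{i=0}^{\gamma-1}w_i^m.$$
Write $F_k-M=\sum_{m\mid k}E_m$, where $E_m$ keeps the entries with $\operatorname{lcm}(d,e)=k/m$. If $L=k/m$, the non-zero entries of $E_m$ have $x\in\T_L$ and $\theta=\psi\circ\Nm_{k/L}$ for a character $\psi$ of $\T_L$. Thus $E_m$ has at most $\tau_L$ non-zero rows and at most $\tau_L$ non-zero columns.

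\subsection{Estimates on the perturbation}
\begin{lemma}\label{entries}
One has $E_1=0$. If $k$ is even, the operator norm of $E_2$ on $\ell^2$ is at most $\tau_{k/2}$. For $m\geq3$ and $L=k/m$, the entries of $E_m$ have modulus at most
$$b_m=1+\max_{2\leq s\leq m}\binom{L-1}{s-1}.$$
\end{lemma}
\begin{proof}
We expand \eqref{defM} with $\frac{1-ywu}{1-wu}=1+(1-y)\sum_{a\geq1}w^au^a$. The coefficient of $u^m$ contains $\binom\gamma s\binom{m-1}{s-1}$ monomials that involve exactly $s$ of the $w_i$, each with the factor $(1-y)^s$. Consider the positive numbers
$$\pi_s=\binom ms\frac{(y-1)^s}{y^m-1},\qquad 1\leq s\leq m,$$
whose sum is $1$. The monomials with $s=1$ contribute $\pi_1F_k(\theta,x)$ to $M(\theta,x)$. Those with a given $s\geq2$ contribute at most $\pi_s\binom{\gamma-1}{s-1}$ in modulus, because $\frac m\gamma\binom\gamma s\binom{m-1}{s-1}=\binom ms\binom{\gamma-1}{s-1}$. Since $|F_k|\leq1$ and $\gamma\leq L$, the first and third claims follow.

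For $m=2$ and $L=k/2$, the same expansion gives exactly
$$E_2(\theta,x)=\frac{y-1}{y+1}\cdot\frac1\gamma\Big(\sum_{i=0}^{\gamma-1}w_i\Big)^2,\qquad\text{so}\qquad|E_2(\theta,x)|\leq\gamma\,|F_L(\psi,x)|^2.$$
The function $F_L(\psi,\cdot)$ is the mean of $d$ distinct characters of $\T_L$, so $\sum_{x\in\T_L}|F_L(\psi,x)|^2=\tau_L/d$. Dually, $\sum_\psi|F_L(\psi,x)|^2=\tau_L/e$. As $\gamma\leq\min(d,e)$, all the row and column sums of $|E_2|$ are at most $\tau_L$. Schur's test ends the proof.
\end{proof}

\begin{lemma}\label{sigma}
The number
$$\sigma=\sum_{m\mid k,\ m\geq3}b_m\,\frac{\tau_{k/m}^2}{\tau_k}$$
is smaller than $1$ if $k$ is odd, and smaller than $1/3$ if $k$ is even.
\end{lemma}
\begin{proof}
With $L=k/m$, one has $b_m\leq2^{L-1}$ and $\tau_L^2/\tau_k\leq q^{2L-k}\leq2^{2L-k}$. So the term $m=3$ is at most $1/2$. The terms with $m\geq4$, which occur only if $k\geq4$, have a sum at most
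$$\sum_{1\leq L\leq k/4}2^{3L-1-k}\leq\frac47\,2^{-k/4}\leq\frac27.$$
This settles the cases where $k$ is odd or is not divisible by $3$.

If $6\mid k$ and $k\geq12$, then $L=k/3\geq4$ and $b_3=1+\binom{L-1}2\leq2^{L-2}$. Hence $\sigma\leq\frac14+\frac1{14}<\frac13$.

If $k=6$, then $b_3=2$ and $b_6=1$. Moreover $\tau_2^2/\tau_6=(q^2-1)/(q^4+q^2+1)\leq1/7$ and $\tau_1^2\leq\tau_2^2/9$. Hence $\sigma\leq\frac27+\frac1{63}<\frac13$.
\end{proof}

\subsection{Proof of the conjecture of Wan and Wang}
\begin{proof}[Proof of Theorem \ref{cycles}]
Let $\xi$ be a Frobenius-invariant solution of \eqref{kernel}, and let $U=\max|\xi|$. By invariance, the Fourier transform $\widehat\xi(\theta)=\sum_x\theta(x)\xi(x)$ equals $F_k\xi$. So \eqref{kernel} reads $\widehat\xi=\sum_{m\geq2}E_m\xi$. We decompose $\xi=\xi_1+\xi_2$ with
$$\widehat\xi_1=E_2\,\xi,\qquad\widehat\xi_2=\sum_{m\geq3}E_m\,\xi,$$
where $E_2=0$ if $k$ is odd. Fourier inversion and Lemma \ref{entries} give
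$$\max|\xi_2|\leq\frac1{\tau_k}\sum_\theta|\widehat\xi_2(\theta)|\leq\sigma U.$$
If $k$ is odd, then $U\leq\sigma U$, and $U=0$ by Lemma \ref{sigma}.

Suppose that $k=2L$. Let $V$ be the quadratic mean of $\xi$ on $\T_L$, that is, $V^2=\tau_L^{-1}\sum_{x\in\T_L}|\xi(x)|^2$. Lemma \ref{entries} gives $\|\widehat\xi_1\|_2\leq\tau_L^{3/2}V$. The function $\widehat\xi_1$ is supported on $\tau_L$ characters, and $\tau_k=\tau_L(\tau_L+2)$. By the Cauchy--Schwarz inequality,
$$\max|\xi_1|\leq\frac{\tau_L^{1/2}\,\|\widehat\xi_1\|_2}{\tau_k}\leq V,\qquad\text{hence}\qquad U\leq V+\sigma U.$$
On $\T_L$, the character $\psi\circ\Nm_{k/L}$ restricts to $x\mapsto\psi(x^2)$, and the squaring map is at most two-to-one. By Parseval's identity on $\T_L$, the quadratic mean of $\xi_1$ on $\T_L$ is therefore at most
$$\frac{\sqrt2\,\|\widehat\xi_1\|_2}{\tau_k}\leq\frac{\sqrt{2\tau_L}}{\tau_L+2}\,V\leq\frac V2.$$
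It follows that $V\leq V/2+\sigma U$, that is, $V\leq2\sigma U$. So $U\leq3\sigma U$, and again $U=0$ by Lemma \ref{sigma}.

We have shown that the $*$-monomials in the single cycles form a basis of $\Hs$ over $\C$. Their coordinates are integers, so they form a basis of $\Q\otimes\Gs$. The $\star$-monomials differ from them by terms of smaller size, so they form a basis of $\Fs$ over $\Q[X]$. The last assertion follows by applying the surjective morphism $K_n:\Fs\to Z(\Q G_n)$.
\end{proof}

\section{Dependence on $q$ and explicit computations}\label{secq}
We end with the comparison of different fields, and with examples that mark the limits of our statements.

\subsection{Patterns and polynomiality in $q$}
The \emph{spectrum} of a polypartition is the multiset of the roots in $\overline{\mathbb F}_q$ of its characteristic polynomial.

\begin{definition}\label{patterndef}
The pattern of a triple $(\bla,\bmu,\bnu)$ consists of its three spectra, seen as abstract multisets, together with:
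\begin{enumerate}
\item the action of $x\mapsto x^q$ on each spectrum;
\item the partition attached to each eigenvalue;
\item the list of the triples of submultisets $(S,S',S'')$, one from each spectrum, such that $\prod_{x\in S}x\,\prod_{x\in S'}x=\prod_{x\in S''}x$.
\end{enumerate}
\end{definition}

Triples over different fields can have the same pattern. The proof below expands Frobenius' formula by means of a logarithm, as is done for character varieties in \cite{HLR11}.

\begin{theorem}\label{pattern}
For each pattern, there exists $\mathsf P\in\Q(\mathbf q)[X]$ such that $p_{\bla\bmu}^\bnu(X)=\mathsf P(q,X)$ for every $q$ and every triple over $\F$ with this pattern. If $|\bnu|=|\bla|+|\bmu|$, then $\mathsf P\in\Z[\mathbf q]$.
\end{theorem}
\begin{proof}
Consider first three polypartitions of the same size $n$, and let $c_{\bla\bmu}^\bnu$ be the coefficient of $C_\bnu$ in the product $C_\bla C_\bmu$ of $\C G_n$. By Frobenius' formula and (G2), it is $q^{\binom n2}$ times the value at $(\bla,\bmu,\bnu)$ of
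$$\Omega=\sum_\bal\frac{\chi^\bal\otimes\chi^\bal\otimes\overline{\chi^\bal}}{s_{\bal'}(\rho)},$$
divided by the orders of the centralizers of $\bla$ and $\bmu$. These orders are products of powers of $q$ and of factors $q^i-1$, determined by the pattern \cite[IV.2]{Mac95}. By (G1) and \eqref{hook}, in the completed tensor cube of $(\Hs,\circ)$,
$$\Omega=\exp\Big(\sum_{\varphi\in\Theta}\ \sum_{|\eta|=|\zeta|=|\kappa|>0}u_{\eta\zeta\kappa}(q_\varphi)\ p_\eta(\varphi)\otimes p_\zeta(\varphi)\otimes\overline{p_\kappa(\varphi)}\Big),$$
where the $u_{\eta\zeta\kappa}$ are universal Laurent polynomials with rational coefficients.

Substitute (G3), group the orbits $\varphi$ by their degree $d$, and expand the exponential. A term is specified by a list of data $(d,\eta,\zeta,\kappa)$ and by the choice of an element $x\in\T_{rd}$ for each part $r$. It contains three Hall products of functions $\varpi_s(P)$. Their values at $\bla,\bmu,\bnu$ vanish unless the multisets $\{x,x^q,\ldots,x^{q^{rd-1}}\}$ partition the three spectra. By Hall's theorem \cite[II.4]{Mac95}, they are then polynomials in $q$ determined by the pattern. Each datum $(d,\eta,\zeta,\kappa)$ also contributes a sum over the characters of $\T_d$ of degree $d$, namely
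$$\frac1d\sum_\varphi\varphi(a)=\frac1d\sum_{d'\mid d}\text{\rm M\"ob}(d/d')\,(q^{d'}-1)\,\mathbf 1_{\{\Nm_{d/d'}(a)=1\}}.$$
Here $a$ is the product of the norms $\Nm_{rd/d}(x)$ of the chosen elements, those of the third factor being inverted. Since $\Nm_{rd/d'}(x)$ is the product of a submultiset of $\{x,x^q,\ldots,x^{q^{rd-1}}\}$, the pattern decides whether $\Nm_{d/d'}(a)=1$. So $c_{\bla\bmu}^\bnu$ is a rational function of $q$ determined by the pattern, with poles only at $0$ and at roots of unity.

Now let the sizes be arbitrary, and let $n$ be at least twice the largest one. Then $p_{\bla\bmu}^\bnu(q^n)$ is a coefficient of the previous kind, for three types that differ from $\bla,\bmu,\bnu$ only at the eigenvalue $1$. The pattern of $(\bla,\bmu,\bnu)$ records which eigenvalues equal $1$, so it determines the new pattern. Lagrange interpolation, with the bound of Theorem \ref{degree}, gives $\mathsf P$.

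Finally, suppose that $|\bnu|=|\bla|+|\bmu|$, so that $\mathsf P\in\Q(\mathbf q)$. Fix a triple over $\F$ with the given pattern, and a common multiple $N$ of the degrees of its eigenvalues. For $j\equiv1\bmod N$, the same polynomials define a triple with the same pattern over $\mathbb F_{q^j}$. Thus $\mathsf P$ takes integer values at infinitely many integers, and it is a polynomial. Moreover, $\mathsf P(q^j)$ counts the $\mathbb F_{q^j}$-points of a fixed variety over $\F$: the pairs of matrices in two given conjugacy classes with a given product. By the rationality of its zeta function \cite{Dwo60}, $\mathsf P(q^j)=\sum_in_iz_i^j$ for these $j$, with $n_i\in\Z$ and $z_i\in\C^\times$. Comparing the two exponential sums, the coefficient of $\mathbf q^s$ in $\mathsf P$ is $\sum n_iz_i/q^s$, where the sum is over the $i$ with $(z_i/q^s)^N=1$. It is a rational algebraic integer, hence an integer.
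\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Products of degree $1$ terms}
For $a\in\F^\times$, let $C_a=C_{\{t-a:(1)\}}$. For $g\in G_2$, let $N(g)$ be the number of stable lines, and $N_a(g)$ the number of those with eigenvalue $a$. If a line $V_1$ is not stable, then $g_{11}$ takes each value of $\F$ once as $V_2$ varies. Therefore
\begin{equation}\label{degreeone}
(C_a*C_b)(g)=\mathbf 1_{\{\det g=ab\}}\,\big(q+1-N(g)+q\,N_a(g)\big).
\end{equation}
The terms of smaller size follow from \eqref{star}. For instance, if $a$, $b$ and $ab$ all differ from $1$, then
$$C_a\star C_b=C_a*C_b+\Big(\frac{2X}q-1\Big)C_{ab}.$$
Products of degree $1$ were computed case by case in \cite[Section 4]{Mel14} and \cite[Section 4]{WW19}.

\begin{remark}
By \eqref{degreeone}, one has $C_a*C_{a^{-1}}\equiv C_1*C_1$ modulo $q$. So, for $q>2$, the ring $\Gs$ is not a polynomial ring over $\Z$ on homogeneous generators, and $q$ has to be inverted in Corollary \ref{integral}.
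\end{remark}

\begin{remark}
In Theorem \ref{pattern}, one cannot dispense with the multiplicative relations, even if the labels are reductions of fixed integer polynomials as in \cite[Section 5]{WW19}. Indeed, for $q\equiv3\bmod4$, the coefficient of $C_{\{t^2+1:(1)\}}$ in $C_2*C_2$ is $q+1$ in characteristic $3$, and it is $0$ in the other characteristics.
\end{remark}

\subsection{A coefficient that is not positive in $q-1$}
The values in \eqref{degreeone} have non-negative coefficients as polynomials in $q-1$, and one may hope that this holds for all the coefficients of $\Gs$ (compare \cite[Section 5]{WW19}). We give a counterexample. It rests on the following instance of Katz's middle convolution \cite{Kat96}, in which $c_{\bla\bmu}^\bnu$ denotes as above a structure coefficient of $Z(\C G_k)$.

\begin{proposition}\label{middle}
Let $\bla,\bmu,\bnu$ have size $k$ and no eigenvalue $1$. The coefficient of $C_{\bnu\sqcup\{t-1:1^k\}}$ in $C_\bla*C_\bmu$ is $|G_k|\,c_{\bla\bmu}^\bnu$.
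\end{proposition}
\begin{proof}
The centralizer of $\bnu\sqcup\{t-1:1^k\}$ has order $|G_k|^2/n_\bnu$, where $n_\bnu$ is the cardinality of the class $\bnu$. By the definition of $*$, the coefficient is therefore $1/n_\bnu$ times the number of matrices
$$g=\begin{pmatrix}h_1&h_1x\\y&h_2+yx\end{pmatrix}$$
such that $h_1$, $h_2$ and $\bar g$ have types $\bla$, $\bmu$ and $\bnu$. The Schur complement of $h_1-1$ in $g-1$ is $h_2-1-y(h_1-1)^{-1}x$. So $g-1$ has rank $k$ if and only if $x$ is invertible and $y=(h_2-1)x^{-1}(h_1-1)$. In this case
$$g-1=\binom{h_1-1}{y}\begin{pmatrix}1&\ (h_1-1)^{-1}h_1x\end{pmatrix},$$
and $\bar g$ is conjugate to
$$h_1+(h_1-1)^{-1}h_1xy=(h_1-1)^{-1}\,(h_1\,xh_2x^{-1})\,(h_1-1).$$
For each $x\in G_k$, there are $n_\bnu\,c_{\bla\bmu}^\bnu$ suitable pairs $(h_1,h_2)$.
\end{proof}

\begin{example}
Let $q=7^j$ with $3\nmid j$. The polynomials $t^3-2$ and $t^3+t^2-4$ have no root in $\mathbb F_7$, so they are irreducible over $\F$. Take $\bla=\bmu=\{t^3-2:(1)\}$ and $\bnu=\{t^3+t^2-4:(1)\}$. The determinants satisfy $2\cdot2=4$. No eigenvalue $z$ of $\bnu$ is the product of an eigenvalue of $\bla$ and one of $\bmu$, because $z^3\neq4$.

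Two families of irreducible characters of $G_3$ do not vanish on these classes \cite{Ste51}. The first consists of the $q-1$ twists of the three unipotent characters, which have degrees $1,q^2+q,q^3$ and values $1,-1,1$. The second consists of the cuspidal characters, which have degree $(q-1)(q^2-1)$ and values $\theta(x)+\theta(x^q)+\theta(x^{q^2})$, with $\theta$ of degree $3$. Each of the $27$ quotients $xx'/z$ of eigenvalues has norm $1$ and differs from $1$. So the products of cuspidal values in Frobenius' formula add up to $-\frac13\cdot27\,(q-1)$, and
\begin{align*}
c_{\bla\bmu}^\bnu&=\frac{|G_3|}{(q^3-1)^2}\,(q-1)\Big(1-\frac1{q^2+q}+\frac1{q^3}-\frac9{(q-1)(q^2-1)}\Big)\\
&=(q^2+q+1)(q^2-3q+1).
\end{align*}
By Proposition \ref{middle}, the coefficient of $C_{\bnu\sqcup\{t-1:1^3\}}$ in $C_\bla*C_\bmu$ is
$$|G_3|\,(q^2+q+1)(q^2-3q+1).$$
This holds for infinitely many $q$, and the expansion of this polynomial in powers of $q-1$ begins with $-18\,(q-1)^3$.
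\end{example}

\end{document}
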